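# Global synchronization of finitely many active rotators interacting with environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secretory cells can coordinate their pulses through the medium that they jointly regulate. Song, Kim, Son, and Jo modeled this feedback with active rotators and predicted a synchronization boundary $|s|=s_b$ for the external stimulus, using a linear analysis of an infinite population. We give a nonlinear theory for finite populations. For every number $N$ of rotators and every increasing modulation function, synchrony is exponentially stable when $|s|<s_b$, while no two distinct rotators merge when $|s|>s_b$. Inside the boundary, random initial phases synchronize with probability $1-O(e^{-cN})$ at any feedback strength. For weak feedback, almost every initial state synchronizes, with a threshold independent of $N$. Some such restriction is necessary. For every $N\ge3$ and $0<|s|<s_b$, we construct a smooth increasing modulation function for which an open set of states never synchronizes.

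## I. Introduction

Physiological variables are often held in range by many oscillating units that have no direct connection to each other. Pancreatic islets share the blood glucose level, and GnRH neurons share the hormone that they release [1,2]. Each unit both senses and changes its surroundings, so regulation and synchronization occur in the same feedback loop.

Song, Kim, Son, and Jo [1] described this loop with active rotators [3] and a single environmental variable. They derived a critical stimulus $s_b$ by averaging at fixed modulation, and showed that the stationary state of the Ott–Antonsen equations [4] is linearly unstable. Supported by simulations and an analog circuit, they concluded that the rotators synchronize below $s_b$ whatever the shape of the modulation. Linear instability does not determine where trajectories go, however, and a finite population does not lie on the Ott–Antonsen manifold.

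The closest rigorous work that we know is that of Katriel [5]. He reduced the local stability of environment-induced synchrony to two Floquet problems independent of $N$, and evaluated them at weak coupling. Identical sinusoidally forced oscillators move by Möbius maps [6,7]. This structure has been used to classify attractors [8], to analyze gradient systems globally [9], and to study common noise [10]. Ryoo [11] proved almost global convergence in the strongly coupled Winfree model by a volume argument. None of these results determines the global behavior of the model in Ref. [1].

Here we study that behavior with two exact identities, one controlling the environment and one controlling the coherence. Section II proves that the boundary is exact for every $N$ and gives two global synchronization theorems. Section III shows that global synchronization can fail inside the boundary. Section IV discusses what remains open. The proofs are in the Appendices.

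## II. Active rotators interacting with environment

For identical rotators, the model of Ref. [1] is

$$\dot\theta_n=\omega_0-K(h)\cos\theta_n,\qquad \dot h=s-\langle\cos\theta\rangle,\tag{1}$$

where $\langle\cdot\rangle$ is the mean over $n=1,\dots,N$. Rescaling $t$, $h$, and $K$, we set $\omega_0=1$. We call $K$ *admissible* if it is $C^2$, $K'>0$, and $K(\pm\infty)=\pm K_0$ with $K_0<1$. The predicted boundary is

$$s_b=\frac{1-\sqrt{1-K_0^2}}{K_0}.\tag{2}$$

A solution *synchronizes* if all distances $d_{mn}=|e^{i\theta_m}-e^{i\theta_n}|$ tend to zero. "Almost every" refers to Lebesgue measure.

### A. Synchronization boundary

For $|s|<1$ we introduce a new phase $\phi$, environment $v$, and time $\tau$:

$$e^{i\theta}=\frac{e^{i\phi}+s}{1+se^{i\phi}},\qquad dv=\frac{1-sK}{1-s^2}\,dh,\qquad d\tau=(1-sK)\,dt.\tag{3}$$

Equation (1) becomes

$$\frac{d\phi_n}{d\tau}=1-k(v)g(\phi_n),\qquad \frac{dv}{d\tau}=-\langle f(\phi)\rangle,\tag{4}$$

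where

$$g=\cos\phi+s,\qquad f=\frac{g}{1+s^2+2s\cos\phi},\qquad k=\frac{(1+s^2)K-2s}{(1-s^2)(1-sK)}.$$

The function $k(v)$ is increasing, and it has a zero exactly when $|s|<s_b$. In that case we place the zero at $v=0$.

The function $f$ has the periodic primitive

$$G(\phi)=\frac{\arg(1+se^{i\phi})}{s}=\sum_{j\ge1}(-s)^{j-1}\frac{\sin j\phi}{j},\qquad |G|\le\frac\pi2 .$$

The corrected environment $P=v+\langle G(\phi)\rangle$ therefore obeys

$$\frac{dP}{d\tau}=-k(v)\,\langle fg\rangle,\qquad fg\ge0.\tag{5}$$

This is our first identity. It holds for every arrangement of the phases.

**Theorem 1.** *Let $K$ be admissible and let $N$ be arbitrary.*

*(a) If $|s|<s_b$, every solution enters and remains in the region $|P|\le2$, so $h$ is bounded. There is exactly one synchronous periodic orbit $\Gamma$, and it attracts all synchronous states. Its $N$ nontrivial Floquet multipliers all equal*

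$$\mu=\exp\left[-\oint_\Gamma\frac{k_v\,fg}{(1-kg)^2}\,d\phi\right]<1,\qquad k_v=\frac{dk}{dv}.\tag{6}$$

*(b) If $|s|\ge s_b$, then $|h|\to\infty$. If $|s|>s_b$, there is a constant $C=C(K,s)$ such that every solution satisfies*

$$C^{-1}d_{mn}(0)\le d_{mn}(t)\le C\,d_{mn}(0)\qquad\text{for all } t\ge0.$$

The proof is in Appendix A.

### B. Synchronization from disordered phases

Let $\Pi_z$ be the Poisson distribution on the circle with mean $z=X+iY$. It is uniform at $z=0$ and a point mass at $|z|=1$. An infinite population with this distribution follows the Ott–Antonsen equations [1,4]

$$\dot z=iz-\tfrac i2K(h)(1+z^2),\qquad \dot h=s-X.\tag{7}$$

They give $\dot X=-(1-KX)Y$ and $\frac{d}{dt}\ln(1-|z|^2)=KY$. Our second identity follows directly:

$$W=\ln\frac{1-KX}{(1-Ks)(1-|z|^2)},\qquad \dot W=\frac{K'(h)\,(s-X)^2}{(1-KX)(1-Ks)}\ge0.\tag{8}$$

For $|s|<s_b$, Eq. (7) has one equilibrium $E$ in the unit disc, at $z=s$ and $K(h)=2s/(1+s^2)$.

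To pass to finite $N$, let $\nu$ be the empirical distribution of the phases, and define

$$\mathcal D=\inf_{|z|<1}\ \sup_{\text{arcs }I}\,|\nu(I)-\Pi_z(I)|.$$

The dynamics conserves $\mathcal D$ exactly, so the mean-field error does not grow with time.

**Theorem 2.** *Let $K$ be admissible and $|s|<s_b$.*

*(a) Every solution of Eq. (7) in the unit disc converges to $\Gamma$, except those on the one-dimensional stable manifold of $E$.*

*(b) There is $\varepsilon_0=\varepsilon_0(K,s)>0$ such that, for every $N$ and $h(0)$, almost every initial configuration with $\mathcal D<\varepsilon_0$ synchronizes. In particular, for independent uniform initial phases,*

$$\Pr(\text{synchronization})\ge1-2e^{-N\varepsilon_0^2/2}.\tag{9}$$

The proof is in Appendix C. No smallness of the feedback is assumed, so the theorem covers $K=K_0\tanh h$ throughout the predicted region with $K_0<1$.

### C. Synchronization under weak feedback

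When the feedback is weak and its slope varies moderately, no condition on $N$ or $\mathcal D$ is needed.

**Theorem 3.** *For each $\bar K<1$ there is $\epsilon>0$ with the following property. Let $K$ be admissible, with $K_0\le\bar K$ and*

$$|K''|\le AK',\qquad A\le2,\qquad AK_0\le\epsilon.\tag{10}$$

*Then for every $N$, every $|s|<s_b$, and every $h(0)$, almost every initial configuration synchronizes.*

The proof is in Appendix D. In the original units, $K_0\tanh h$ satisfies the hypotheses when $\omega_0\ge1$, $K_0/\omega_0\le\bar K$, and $2K_0/\omega_0^2\le\epsilon$. For these parameters, Theorems 1 and 3 show that synchronization has probability one inside the boundary and probability zero outside, for every $N\ge2$.

## III. Realization of a solitary state

Theorem 3 does not extend to all admissible $K$. The obstruction is a *solitary state* [8,12], in which $N-1$ rotators coincide and the last stays apart.

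**Theorem 4.** *Let $N\ge3$, $0<K_0<1$, and $0<|s|<s_b$. There is an admissible $K\in C^\infty$, with $\sup K'$ as small as desired, for which Eq. (1) has a solitary periodic orbit that is orbitally Lyapunov stable in the full phase space. Hence an open set of initial states never synchronizes.*

The construction, given in Appendix E, concentrates the slope of $K$ near the highest and lowest values of $h$ on the orbit. This makes the motion of the lone rotator relative to the cluster elliptic, while the cluster itself still contracts. The idea is akin to the creation of elliptic islands near grazing orbits of smoothed billiards [13]. Theorem 2 is not contradicted, because this $K$ depends on $N$.

## IV. Discussion

The prediction of Ref. [1] has two parts. The boundary for regulation and for stable synchrony is exact at every $N$, and it depends on $K$ only through $K_0$. Global attraction inside the boundary does depend on the shape of $K$. It holds with overwhelming probability in large disordered populations and almost surely under weak regular feedback, but a smooth increasing response can leave one rotator permanently out of step.

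Our results concern identical frequencies and strictly increasing $K$ with $K_0<\omega_0$. The constants $\varepsilon_0$ and $\epsilon$ are not explicit. We have not decided whether synchronization occurs at $|s|=s_b$. We also do not know whether $K_0\tanh h$ synchronizes almost every state when condition (10) fails.

## Appendix A: Regulation and linear stability

Put $D=1+s^2+2s\cos\phi$. Equation (3) gives $d\theta/d\phi=(1-s^2)/D$ and $\cos\theta-s=(1-s^2)f$. Substitution yields Eq. (4), together with

$$k_v=\frac{(1-s^2)K'}{(1-sK)^3}>0,\qquad 1-kg=\frac{D\,(1-K\cos\theta)}{(1-s^2)(1-sK)}.\tag{A1}$$

The function $k$ vanishes where $K=2s/(1+s^2)$. Since $K_0=2s_b/(1+s_b^2)$, this value is attained exactly when $|s|<s_b$.

By Eq. (A1), every phase rotates with a speed between two positive constants. Hence there are $c,C>0$, depending only on $K$ and $s$, such that

$$\int_{\tau_1}^{\tau_2}\langle fg\rangle\,d\tau\ge c(\tau_2-\tau_1)-C.\tag{A2}$$

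**Proof of Theorem 1(a).** Fix $b>\pi/2$. Where $|P|\ge b$, the function $k(v)$ has the sign of $P$ and is bounded away from zero. By Eqs. (5) and (A2), the region $|P|\le b$ is forward invariant and is entered in finite time. Taking $b=2$ gives $|v|<4$ eventually. This argument applies to any distribution transported by the phase flow, so it also covers Eq. (7).

On the synchronous manifold,

$$\frac{dv}{d\phi}=-\frac{f}{1-kg},\qquad \frac{\partial}{\partial v}\frac{dv}{d\phi}=-\frac{k_vfg}{(1-kg)^2}.$$

The return map therefore has derivative in $(0,1)$ everywhere. Its orbits are bounded, so it has a unique, globally attracting fixed point, with multiplier (6).

The other $N-1$ perturbations have zero mean and do not affect $v$ to first order (compare Ref. [5]). They obey $d\xi/d\tau=k\sin\phi\,\xi$. On $\Gamma$,

$$\frac{d}{d\tau}\ln(1-kg)=k\sin\phi+\frac{k_vfg}{1-kg}.$$

Integrating over a period gives $\exp\oint k\sin\phi\,d\tau=\mu$. ∎

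**Proof of Theorem 1(b).** The substitution $(\theta,h,s,K(\cdot))\to(\theta+\pi,-h,-s,-K(-\cdot))$ lets us take $s>0$. At $s=s_b$ we have $k<0$, so $P$ is nondecreasing. Equation (A2) prevents it from staying bounded, so $h\to\infty$.

For $s_b<s<1$, $k$ is bounded above by a negative constant. Equations (5) and (A2) then give, with new constants,

$$h(t_2)-h(t_1)\ge c(t_2-t_1)-C\qquad(t_2\ge t_1).\tag{A3}$$

For $s\ge1$, the same bound follows from $\dot h\ge\langle1-\cos\theta\rangle$ and $1-K_0\le\dot\theta_n\le1+K_0$.

Let $O_j$ be the oscillation of $K(h(t))$ on $[j,j+1]$. By Eq. (A3), each value of $h$ belongs to a bounded number of the intervals $h([j,j+1])$. Since $K$ is bounded and monotone, $\sum_jO_j$ is bounded independently of the solution.

Equation (1) gives

$$\frac{d}{dt}\ln d_{mn}=\frac K2(\sin\theta_m+\sin\theta_n).\tag{A4}$$

With $K_j=K(h(j))$, we have

$$K\sin\theta=\frac{d}{dt}\ln(1-K_j\cos\theta)+\frac{(K-K_j)\sin\theta}{1-K_j\cos\theta}.$$

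Integrating over successive unit intervals and summing gives

$$\left|\int_0^tK\sin\theta_n\,dt\right|\le\ln\frac{1+K_0}{1-K_0}+\frac{2}{1-K_0}\sum_jO_j.$$

Together with Eq. (A4), this proves the claim. ∎

## Appendix B: Möbius maps and the last rotator

Each $e^{i\theta_n}$ solves the first equation in (7). Thus $e^{i\theta_n(t)}=M_te^{i\theta_n(0)}$, where $M_t$ is a Möbius automorphism of the disc [6,7]. We write $M_t\to\infty$ if $M_t$ leaves every compact subset of this group, or equivalently if $|M_t(0)|\to1$. A divergent sequence of such maps has a subsequence that converges to a constant on the circle minus one point. A bounded family changes distances only by bounded factors.

The divergence of Eq. (4) is $k\sum_n\sin\phi_n$. By the analog of Eq. (A4), the flow preserves the measure

$$\prod_{m<n}|e^{i\phi_m}-e^{i\phi_n}|^{-2/(N-1)}\,d\phi_1\cdots d\phi_N\,dv.\tag{B1}$$

Related densities appear in Ref. [14].

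We use three standard facts [15,16].

* **(F1)** Suppose a compact forward-invariant region contains disjoint compact invariant sets $\Lambda_1,\dots,\Lambda_r$, and every other entire orbit in it runs from some $\Lambda_i$ to some $\Lambda_j$ with $j>i$. Fix neighborhoods of these sets. Then any sequence in the region that follows the time-one map with small enough error per step eventually stays in one of the neighborhoods.
* **(F2)** Suppose in addition that the $\Lambda_i$ are hyperbolic equilibria or periodic orbits. Then, for any $C^1$-close system, every compact chain-recurrent invariant set in the region lies in the union of their continuations.
* **(F3)** The $\omega$-limit set of a bounded trajectory is connected and chain recurrent. The set attracted to a periodic orbit with a multiplier outside the unit circle has measure zero.

The states in which $N-1$ given rotators coincide form an invariant *two-cluster system*, with weights $q=1/N$ and $p=1-q$. We say that the *pair condition* holds if its compact chain-recurrent sets lie in $\Gamma\cup\Sigma$, where $\Sigma$ is a periodic orbit with a multiplier outside the unit circle.

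**Lemma 1.** *Let $N\ge3$ and $|s|<s_b$. Under the pair condition, the initial states for which $M_t\to\infty$ without synchronization form a null set.*

*Proof.* If $M_t\to\infty$, every limit point of the trajectory has at least $N-1$ equal phases. If one limit point is synchronous, the $\omega$-limit set contains $\Gamma$, and the solution converges to $\Gamma$ by Theorem 1(a).

Otherwise the $\omega$-limit set lies in the union of the $N$ two-cluster manifolds and avoids their synchronous intersection. Being connected, it lies in just one of them. It therefore equals that copy of $\Sigma$, and (F3) applies. ∎

Finally, the flow is transverse to each slice $h=h_0$ outside the null set $\langle\cos\theta\rangle=s$. A flow-invariant null set thus meets every slice in a null set of phases. In Theorems 2 and 3 it is therefore enough to treat almost every pair $(\theta(0),h(0))$.

## Appendix C: Disordered initial phases

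**Proof of Theorem 2(a).** Trajectories are bounded by Appendix A. If $W\to\infty$, then $|z|\to1$. The only compact invariant set with $|z|=1$ is $\Gamma$, so the trajectory converges to it.

If $W$ stays bounded, $|z|$ stays away from 1. By LaSalle's principle, the limit set is an invariant subset of $\{X=s\}$. There $\dot X=0$ forces $Y=0$, and $\dot Y=0$ forces $K(1+s^2)=2s$. The limit is therefore $E$.

As found in Ref. [1], the characteristic polynomial at $E$ is

$$\lambda^3+\Omega^2\lambda+\tfrac12\Omega K'(1+s^2),\qquad\Omega=1-Ks>0.$$

It has one negative root and two roots with positive real part. ∎

The same argument in reverse time shows that every bounded entire orbit with $|z|<1$ starts at $E$. Equation (8) excludes homoclinic orbits. Thus (F1) applies to the pair $(E,\Gamma)$, in a region $|P|\le6$ that contains all states with $|v|\le4$.

**Proof of Theorem 2(b).** We decrease $\varepsilon_0$ as needed.

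*Step 1: the error stays small.* A configuration with $\mathcal D<\varepsilon_0$ can be written as

$$e^{i\theta_n}=\frac{z+e^{i(\psi+\alpha_n)}}{1+z^*e^{i(\psi+\alpha_n)}},$$

where the empirical distribution of the $\alpha_n$ is within $\varepsilon_0$ of uniform on every arc. The $\alpha_n$ are constant in time, $z$ obeys the first equation in (7), and $\dot\psi=1-KX$ [6,7].

Möbius maps send arcs to arcs, so $|\nu(I)-\Pi_z(I)|<\varepsilon_0$ for all arcs at all times. The superlevel sets of $\cos\theta$ are arcs. Hence

$$\dot h=s-X-e(z,\psi),\qquad |e|\le2\varepsilon_0\quad\text{on the whole disc}.$$

On compact subsets of the disc, the first derivatives of $e$ are also $O(\varepsilon_0)$. Indeed, they are integrals of functions of uniformly bounded variation against the difference between the distribution of the $\alpha_n$ and the uniform one.

By (F1), $(z,h)$ eventually stays in a prescribed small neighborhood of either $E$ or $\Gamma$.

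*Step 2: staying near $E$ is exceptional.* Use $\psi$ as time. Near $E$, the period map of $(z,h)$ is an $O(\varepsilon_0)$ perturbation, in $C^1$, of a map for which $E$ is hyperbolic with one stable direction. The points that remain in a fixed small neighborhood therefore lie on a curve, the local stable manifold.

For fixed $\alpha$, the initial states $(z,\psi,h)$ that end up staying near $E$ thus lie on countably many surfaces. They form a null set.

*Step 3: near $\Gamma$ the map diverges.* Near $\Gamma$, the integral of $KY$ over each period is at most $\frac12\ln\mu<0$. Hence $|z|\to1$ and $M_t\to\infty$.

Let $B$ be the set of initial states with $\mathcal D<\varepsilon_0$ for which $M_t\not\to\infty$. The pair $(z,\psi)$ parametrizes the Möbius group, and $\mathcal D$ is invariant under this group. So for each configuration $\theta$, the set of pairs $(M,h)$ with $(M\theta,h)\in B$ is null. By Fubini's theorem, $M^{-1}B$ is null for some $M$, and therefore $B$ is null.

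*Step 4: the pair condition.* Each rotator is an atom of mass $1/N$, so $q=1/N<\varepsilon_0$. At $q=0$, the large cluster follows $\Gamma$ on every bounded entire orbit. The lone rotator then sees a periodic Möbius flow.

Its period map has a fixed point with multiplier $\mu<1$. It therefore has exactly one other fixed point, with multiplier $1/\mu$, and all other orbits run from the latter to the former. Both periodic orbits are hyperbolic, so (F2) gives the pair condition for small $q$. Lemma 1 now proves almost sure synchronization.

For independent uniform phases, $\mathcal D$ is at most twice the maximal error of the empirical distribution function. That error is at least $x$ with probability at most $2e^{-2Nx^2}$ [17]. Taking $x=\varepsilon_0/2$ gives Eq. (9). ∎

## Appendix D: Weak feedback

Suppose Theorem 3 fails. Then there is a sequence of counterexamples with $AK_0\to0$ and $N\ge2$. Below, $o(1)$ refers to this sequence, and all estimates are uniform in $N$.

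Integrating $|K''|\le AK'$ from either end gives $K'\le AK_0$. Equation (A1) then gives $\gamma:=k_v(0)\to0$ and $|k_{vv}|\le CAk_v$. Along a subsequence, $s$ converges, and $k/\gamma\to\ell$ in $C^1[-5,5]$. Here $\ell(0)=0$, $\ell'(0)=1$, and $\ell'$ is positive and Lipschitz.

We may also assume that $A\to0$ or $K_0\to0$. In the limit, therefore, **either $\ell(v)=v$ or $s=0$**. By Theorem 1, we may work in the region $|P|\le2$.

*Averaging.* Lift the phases to the real line, and put

$$\sigma=\langle\phi\rangle,\qquad\alpha_n=\phi_n-\sigma,\qquad Re^{i\Psi}=\langle e^{i\alpha}\rangle.$$

With $k=k(P-\langle G\rangle)$, the equations are

$$\frac{d\alpha_n}{d\sigma}=-\frac{k\,(\cos\phi_n-\langle\cos\phi\rangle)}{1-k\langle g\rangle},\qquad \frac{dP}{d\sigma}=-\frac{k\langle fg\rangle}{1-k\langle g\rangle}.$$

The map $\Phi$ of $(\alpha,P)$ that advances $\sigma$ by $2\pi$ satisfies

$$\Phi=\mathrm{id}+2\pi\gamma\,[F+o(1)],\qquad D\Phi=I+2\pi\gamma\,[DF+o(1)].\tag{D1}$$

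The field $F$ is the $\sigma$-average, written with an overbar, of the limiting right-hand sides divided by $\gamma$.

The first estimate holds in the maximum norm. The second holds in the operator norm associated with $\langle\delta\alpha^2\rangle+\delta P^2$. They are uniform in $N$ for two reasons. The variables move by $O(\gamma)$ in a period, and the linearized right-hand side divided by $\gamma$ consists of a diagonal part and finitely many population averages, with bounded equicontinuous coefficients.

For any fixed angle $\alpha$,

$$\overline{\ell(P-\langle G\rangle)\,e^{i(\sigma+\alpha)}}=-iaRe^{i(\alpha-\Psi)},\tag{D2}$$

$$a=\frac1{2\pi}\int_0^{2\pi}\ell'(P-R\sin u)\cos^2u\,du\ \ge a_0>0.$$

If $\ell(v)=v$, this holds because the first harmonic of $G$ is $\sin\phi$. If $s=0$, then $\langle G\rangle=R\sin(\sigma+\Psi)$, and it follows by integration by parts. The averaged phases thus obey the Kuramoto equation

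$$F_n=aR\sin(\Psi-\alpha_n).$$

The remaining component is $F_P=-\overline{\ell(P-\langle G\rangle)\langle fg\rangle}$, and $\partial_PF_P<0$. If $\ell(v)=v$, then $F_P=-P/2$, because $\overline{fg}=1/2$, $G$ is odd, and $fg$ is even. If $s=0$, then $fg=\cos^2\phi$ has only the harmonics 0 and 2, while $\langle G\rangle$ has only the harmonic 1. In both cases,

$$F_P=-\tfrac12\ell(P)+O(R),\qquad DF=\begin{pmatrix}L&0\\0&-\frac12\end{pmatrix}+O(R+|P|),\tag{D3}$$

where $L_{nm}=\cos(\alpha_n-\alpha_m)/(2N)$. The matrix $L$ is positive semidefinite with trace $1/2$.

Fix a small $\eta<1/4$, as required in Step 2 below.

*Step 1: if $R\ge\eta$ at some time, then $M_t\to\infty$.* We use the majority-cluster argument familiar from the Kuramoto model [18]. Choose a small $b>0$, and then a small $\delta>0$, both depending only on $\eta$.

Under the averaged flow, $\dot R=aR\langle\sin^2(\alpha-\Psi)\rangle$. Within time $1/(a_0\eta\delta)$ there is thus an instant at which $R\ge\eta$ and $\langle\sin^2(\alpha-\Psi)\rangle\le\delta$. Then all but a fraction $\delta/\sin^2(b/4)$ of the rotators lie within $b/4$ of $\Psi$ or $\Psi+\pi$. Since $R\ge\eta$, a fraction at least $\frac12+\frac\eta4$ lies within $b/4$ of $\Psi$.

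By Eq. (D1) and Gronwall's inequality, the true solution brings these rotators into an arc of length at most $b$. Let this arc move with the phase flow. While its length is at most $b$, every angle $\alpha$ in it satisfies

$$R\cos(\Psi-\alpha)\ge\left(\tfrac12+\tfrac\eta4\right)\cos b-\left(\tfrac12-\tfrac\eta4\right)\ge\tfrac\eta4 .$$

The logarithm of the length changes at rate $k$ times the mean of $\sin\phi$ over the arc. By Eq. (D2), it decreases by at least $2\pi\gamma[a_0\eta/4-o(1)]$ per period. The arc therefore shrinks to a point, and $M_t\to\infty$. For $N=2$ it contains both rotators, so they synchronize.

*Step 2: the states with $R<\eta$ forever form a null set.* Discard the states with coinciding phases. For $N\ge3$, the family $M_t$ must stay bounded, since $N-1$ nearly equal phases would make $R$ exceed $1/4$. All phase distances are therefore bounded below. The same is immediate for $N=2$.

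Each such state thus lies in one of the sets $B_i$, consisting of the points whose forward orbits satisfy $|P|\le2$, $R\le\eta$, and $|e^{i\phi_m}-e^{i\phi_n}|\ge1/i$ for all $m\ne n$. Each $B_i$ is compact and forward invariant, and its measure (B1) is finite. That measure is preserved, so almost every point of $B_i$ has its entire orbit in $B_i$.

On such an orbit, $|P|\le C\eta$ at all times, with $C$ independent of $\eta$. Otherwise, Eqs. (D1) and (D3) would drive $|P|$ beyond 2 in reverse time.

Suppose that two such entire orbits have equal phases but different $P$ at some instant. Follow their differences under $\Phi^{-1}$. As long as $\langle\Delta\alpha^2\rangle^{1/2}\le|\Delta P|$, the segment joining the two points has $R+|P|=O(\eta)$. For small $\eta$, and far enough along the sequence, the combined error in Eqs. (D1) and (D3) then has norm at most $1/16$.

Since $\|I-2\pi\gamma L\|\le1$, one backward step gives

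$$\langle\Delta\alpha^2\rangle^{1/2}_{\rm new}\le\left(1+\tfrac{\pi\gamma}4\right)|\Delta P|,\qquad |\Delta P|_{\rm new}\ge\left(1+\tfrac{3\pi\gamma}4\right)|\Delta P|.$$

The assumed inequality persists and $|\Delta P|$ grows geometrically, contradicting $|\Delta P|\le2C\eta$. These orbits therefore contain at most one value of $v$ for each configuration of phases. By Fubini's theorem, $B_i$ is null.

*Step 3: the pair condition.* Let $N\ge3$, and pass to a subsequence on which $q=1/N$ converges. In the two-cluster system, use the phase of the large cluster as time, and let $d$ be the phase difference. The averaged equations are

$$\dot d=-a\sin d,\qquad\dot P=F_P(d,P),$$

with $\partial_PF_P<0$ and with $F_P$ pointing inward at $|P|=2$. There is a hyperbolic sink on $d=0$ and a hyperbolic saddle on $d=\pi$. Every other entire orbit in this region runs from the saddle to the sink.

The $\lfloor1/(2\pi\gamma)\rfloor$-th iterate of the true return map converges in $C^1$ to the time-one map of this flow. By (F2), the pair condition holds far enough along the sequence.

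Steps 1–3 and Lemma 1 show that almost every solution synchronizes. This contradicts the choice of the sequence. ∎

## Appendix E: Construction of the solitary state

By symmetry, take $s>0$. We design $k(v)=\kappa\,\ell(v)$ on $|v|\le2$, with $\ell'>0$ and $\kappa$ small. Here we do not require $k(0)=0$.

For small $\kappa$, the corresponding $K$ is close to $2s/(1+s^2)\in(-K_0,K_0)$. It extends to a smooth function of $v$ with small positive slope and limits $\pm K_0$. Equation (3) then recovers an admissible $K(h)$.

Let the large cluster have phase $\phi$ and the lone rotator have phase $\phi+d$. Define

$$\mathcal G=pG(\phi)+qG(\phi+d),\qquad u=\cos(\phi+d)-\cos\phi,$$

$$b=p\,(fg)(\phi)+q\,(fg)(\phi+d).$$

The return map of $(P,d)$ to $\phi=0$ is $\mathrm{id}+2\pi\kappa F+O(\kappa^2)$, where

$$F=-\overline{\ell(P-\mathcal G)\,(b,u)}\tag{E1}$$

and the overbar is now the average over $\phi$.

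*Step 1: the turning points.* At $d=\pi$, the derivative $\partial_\phi\mathcal G$ is a positive multiple of

$$Q(c)=s(1+s^2)+(p-q)(1-s^2)c-2sc^2,\qquad c=\cos\phi.$$

The polynomial $Q$ is concave, with $Q(-1)<0<Q(0)$. So the only local maximum of $\mathcal G$ on $(0,\pi)$ is a nondegenerate one at some $\phi_0\in(\pi/2,\pi)$.

The function $\mathcal G(\cdot,\pi)$ is odd. Moreover, since $p>q$,

$$\mathcal G(\phi,\pi)-\mathcal G(\phi+\pi,\pi)=\frac{p-q}{s}\arg\frac{1+se^{i\phi}}{1-se^{i\phi}}$$

has the sign of $\sin\phi$. Hence $\phi_0$ is the unique global maximum and $-\phi_0$ is the unique global minimum. At both points, $u=-2\cos\phi_0>0$.

Fix $d_0\ne\pi$ close to $\pi$. Then $\mathcal G(\cdot,d_0)$ has a unique nondegenerate global maximum $\phi_+$ and minimum $\phi_-$. They satisfy $\sin\phi_+>0>\sin\phi_-$ and $u_\pm>0$, where subscripts denote values at $\phi_\pm$.

Put $w=\partial_d\mathcal G=qf(\phi+d_0)$. At $\phi_\pm$ we have $pf(\phi)=-w$, and therefore $b_\pm=w_\pm u_\pm$.

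We also have $w_+\ne w_-$. The function $f$ is strictly increasing in $\cos\phi$, so equality would imply both $\cos\phi_+=\cos\phi_-$ and $\cos(\phi_++d_0)=\cos(\phi_-+d_0)$. This forces $\phi_-=-\phi_+$ and $\sin\phi_+\sin d_0=0$, which is false.

*Step 2: an elliptic equilibrium.* Take $P=0$, so that $v=-\mathcal G$ ranges from $v_{\min}=-\mathcal G_+$ to $v_{\max}=-\mathcal G_-$. Let $\chi$ be smooth and zero on $(-\infty,-1]$, with $\chi'>0$ on $(-1,\infty)$. Set

$$\ell(v)=\ell_0+\delta v+\frac\beta\delta\,\chi\!\left(\frac{v-v_{\max}}{\delta^2}\right)-\frac1\delta\,\chi\!\left(\frac{v_{\min}-v}{\delta^2}\right).$$

The extrema are nondegenerate, so the last two terms are supported in windows of width $O(\delta)$ about $\phi_-$ and $\phi_+$. As $\delta\to0$, they converge weakly to a positive point mass at $\phi_-$ and a negative one at $\phi_+$, the first being proportional to $\beta$.

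Since $\bar u=0$ and $u_\pm>0$, the linear equation $\overline{\ell u}=0$ determines $\beta$, which has a positive limit. Since $\bar b>0$, the equation $\overline{\ell b}=0$ then determines a bounded $\ell_0$. Thus $F(0,d_0)=0$ exactly. For small $\delta$ we also have $\ell'>0$ and

$$\Lambda:=\overline{\ell\sin\phi}<0.$$

The measure $\delta^2\ell'(-\mathcal G)\,d\phi/2\pi$ converges to positive masses $m_\pm$ at $\phi_\pm$, while $\overline{|\ell|}$ stays bounded. Differentiating Eq. (E1) gives

$$\delta^2DF\to-\sum_\pm m_\pm u_\pm\begin{pmatrix}w_\pm\\1\end{pmatrix}\begin{pmatrix}1&-w_\pm\end{pmatrix}.$$

The determinant of this limit is

$$m_+m_-u_+u_-(w_+-w_-)^2>0.$$

We now fix a small $\delta$ for which $\det DF>0$ and $\Lambda<0$.

*Step 3: stability of the exact orbit.* By the implicit function theorem, the return map has a fixed point near $(0,d_0)$ for small $\kappa>0$. The two-cluster flow preserves $|e^{i\phi_1}-e^{i\phi_2}|^{-2}d\phi_1d\phi_2dv$ for any weights. Its return map therefore preserves a smooth area form, and its Jacobian $J$ at the fixed point has determinant one. Hence

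$$2-\operatorname{tr}J=\det(J-I)=4\pi^2\kappa^2\det DF+O(\kappa^3)$$

is small and positive. The fixed point is elliptic, and its rotation number $\kappa\sqrt{\det DF}+O(\kappa^2)$ is continuous and nonconstant in $\kappa$. We choose an arbitrarily small $\kappa$ for which this number is Diophantine.

Herman's last geometric theorem, proved by Fayad and Krikorian [19], implies that a Diophantine elliptic fixed point of a $C^\infty$ area-preserving planar map is Lyapunov stable. No twist condition is required. Our orbit is thus stable within the two-cluster system.

The remaining $N-2$ multipliers correspond to splitting the large cluster. They equal

$$\exp\oint k\sin\phi\,d\tau=\exp\left[2\pi\kappa\Lambda+O(\kappa^2)\right]<1.$$

The two-cluster section is therefore a center manifold of the full return map, and all other multipliers lie inside the unit circle. Under these conditions, stability on the center manifold implies stability in the full space [20]. This proves Theorem 4. ∎
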